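\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conj}{Conjecture}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,d}

\begin{document}

\title[Rigidity in the Suita inequality on convex domains]{A short proof of rigidity in the multidimensional Suita inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A25, 32U35; Secondary 32F45.}
\keywords{Suita inequality, Bergman kernel, Azukawa indicatrix, minimal $L^2$ integral, convex domain.}

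\begin{abstract}
Z.-G. Wang recently proved the conjecture of B\l ocki and Zwonek that a convex domain attains equality in the multidimensional Suita inequality at a point exactly when it is biholomorphic to a balanced domain centered at that point. We give a short proof of Wang's theorem, including unbounded domains and the criterion involving two Green levels. One differentiation of the sharp $L^2$ extension estimate in the weight gives a Jensen-type inequality for the Bergman extremal. Applied to an explicit test function, it turns the $L^2$ bounds on the minimal extensions of linear forms into pointwise bounds. These extensions provide the coordinates of the biholomorphism.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

\subsection{Background and earlier work}
Suita \cite{S} conjectured that the logarithmic capacity and the Bergman kernel of a Riemann surface with a Green function satisfy
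\[
 c_\beta^2(p)\le\pi K(p).
\]
The inequality is due to B\l ocki \cite{B13} for planar domains and to Guan and Zhou \cite{GZ12} in general. Guan and Zhou \cite{GZ15} also showed that equality occurs only for the disk with a closed polar set removed.

In higher dimensions the role of the capacity is played by the Azukawa indicatrix $I_D^A(p)$, defined in Section~\ref{sec2}. The inequality
\[
 K_D(p,p)\Vol(I_D^A(p))\ge1
\]
was obtained by B\l ocki \cite{B14} for convex domains and by B\l ocki and Zwonek \cite{BZ15} for pseudoconvex ones. The latter authors proposed the following description of the equality case \cite[Conjecture~3]{BZ15}.

\begin{conj}
At a point $p$ of a convex domain $D$ with $K_D(p,p)>0$, equality holds exactly when some biholomorphism of $D$ onto a balanced domain takes $p$ to $0$.
\end{conj}

Inequalities of this kind can be explained by letting the domain vary through sublevel sets. Berndtsson and Lempert \cite{BL} derived sharp $L^2$ extension in this way, and Guan \cite{G} proved that minimal $L^2$ integrals over sublevel sets are concave in a suitable parameter. Guan and Mi \cite{GM}, Guan and Yuan \cite{GY}, and Xu and Zhou \cite{XZ} generalized the concavity and showed that in the linear case one function is extremal on all the sublevel sets.

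Wang \cite{W} has now proved the conjecture. Starting from that common extremal, Wang estimates the second variation of weighted Bergman kernels by the Morrey--Kohn--H\"ormander inequality, after regularizing the domain, the Green function and a cutoff. A weak limit yields a holomorphic vector field near $p$. Its flow is linearized, and the resulting chart is continued by means of the complex extreme points of the indicatrix.

\subsection{Main result}
Write $G=G_D(\cdot,p)$ for the pluricomplex Green function, $I=I_D^A(p)$, and $\mu$ for the Minkowski functional of $I$. For $s\le0$ put
\[
 D_s=\{G<s\},\qquad I_s=e^sI,\qquad F_p(s)=\log K_{D_s}(p,p)+2ns.
\]
A domain is \emph{balanced} if multiplication by any $\zeta\in\C$ with $|\zeta|\le1$ maps it into itself. We give a new proof of the following result.

\begin{theorem}[{Wang \cite[Theorem~1.1]{W}}]\label{thm1}
For a convex domain $D\subset\C^n$, bounded or not, and a point $p\in D$ with $K_D(p,p)>0$, these four conditions are equivalent:
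\begin{enumerate}[label=\textup{(\roman*)}]
\item $K_D(p,p)\Vol(I)=1$;
\item $F_p(s_1)=F_p(s_2)$ for some $s_1<s_2<0$;
\item some biholomorphism $\Psi:I\to D$ satisfies $\Psi(0)=p$, $d\Psi_0=\id$ and $G\circ\Psi=\log\mu$;
\item some biholomorphism of $D$ onto a balanced domain takes $p$ to $0$.
\end{enumerate}
When they do not hold, $F_p$ increases strictly on $(-\infty,0)$.
\end{theorem}

We use Lempert's theorem and Guan's concavity theorem. Both also underlie \cite{W}, the second through the common extremal. The main simplification is that a first variation suffices. Equality is the case $\varphi=0$ of an inequality valid for plurisubharmonic weights $\varphi$, and differentiating there gives Lemma~\ref{lem:jensen}. With this lemma, Proposition~\ref{prop:local} obtains the local chart directly from a Hilbert space minimization. No second variation, regularization or vector field is needed. The passage from the local chart to the global one is a shortened form of Wang's argument.

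\section{Green functions and sharp extension}\label{sec2}

Throughout, $D$ is as in Theorem~\ref{thm1} and $p=0$. Thus $G$ is the supremum of the negative plurisubharmonic functions on $D$ that are at most $\log|z|+O(1)$ near $0$, and
\[
 I=\Bigl\{v\in\C^n:\limsup_{\zeta\to0}\bigl(G(\zeta v)-\log|\zeta|\bigr)<0\Bigr\}.
\]
Let $\D$ be the unit disk, and set $q=e^G$ and
\[
 \cB=\{g\in\cO(D,\D):g(0)=0\},\qquad
 \cE=\{\sigma\in\cO(\D,D):\sigma(0)=0\}.
\]
Lempert's theorem \cite{L81,L82}, which holds on every convex domain (see \cite[Chapter~11]{JP}), states that for $z\in D$ and $v\in\C^n$,
\begin{align}
 \sup_{g\in\cB}|g(z)|&=\inf\{|\zeta|:\sigma\in\cE,\ \sigma(\zeta)=z\},\label{eq:L1}\\
 \sup_{g\in\cB}|dg_0(v)|&=\inf\{t>0:\sigma\in\cE,\ t\sigma'(0)=v\}.\label{eq:L2}
\end{align}
If $\Lambda$ denotes the set of complex linear forms $\lambda$ with $\re\lambda<1$ on $D$, then the separation theorem gives
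\begin{equation}\label{eq:sep}
 D=\{z\in\C^n:\re\lambda(z)<1\text{ for all }\lambda\in\Lambda\}.
\end{equation}
The following consequences are standard; compare \cite[Lemma~2.1]{W}.

\begin{lemma}\label{lem:convex}
With the notation above, the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Both sides of \eqref{eq:L1} equal $q(z)$. The function $q$ is continuous, $G$ is negative and plurisubharmonic, and each $D_s$ is a pseudoconvex domain.
\item There is a constant $C$ with $|z|\le Cq(z)/(1-q(z))$ on $D$.
\item $\mu$ is a norm with open unit ball $I$, and $q(z)=\mu(z)+O(|z|^2)$ at $0$.
\item $\overline I=\{\sigma'(0):\sigma\in\cE\}$, and $D_s\Subset D_b$ for $s<b\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $|g|\le q$ for $g\in\cB$ by the definition of $G$, and $q(\sigma(\zeta))\le|\zeta|$ for $\sigma\in\cE$ by the Schwarz lemma for subharmonic functions. So $q$ lies between the two sides of \eqref{eq:L1}. Since $\cB$ is equicontinuous, the left side shows that $q$ is continuous and $G$ is plurisubharmonic. Hence $D_s$ is pseudoconvex. The right side shows that $q<1$ and that $D_s=\bigcup_{\sigma\in\cE}\sigma(e^s\D)$, which is connected.

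(b) The forms in $\Lambda$ span the dual of $\C^n$. Otherwise, by \eqref{eq:sep}, $D$ would be invariant under translations along a complex line, and Fubini's theorem would give $K_D=0$. For $\lambda\in\Lambda$ the function $g=\lambda/(2-\lambda)$ belongs to $\cB$, so $|\lambda|=|2g/(1+g)|\le2q/(1-q)$. Apply this to a basis contained in $\Lambda$.

(c) Let $\gamma(v)$ be the seminorm on the left of \eqref{eq:L2}. Cauchy's estimates give $g(z)=dg_0(z)+O(|z|^2)$ uniformly in $g\in\cB$, so $q=\gamma+O(|z|^2)$. Therefore $I=\{\gamma<1\}$ and $\mu=\gamma$, and (b) gives $|v|\le C\mu(v)$.

(d) The family $\cE$ is locally bounded by (a) and (b). It is closed under locally uniform limits, by \eqref{eq:sep} and the maximum principle for $\re\lambda\circ\sigma$. Hence it is compact. By \eqref{eq:L2}, the compact set $\{\sigma'(0):\sigma\in\cE\}$ lies between $I$ and $\overline I$, so it equals $\overline I$. Finally, $\{\sigma(\zeta):\sigma\in\cE,\ |\zeta|\le e^s\}$ is a compact subset of $D_b$ containing $D_s$.
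\end{proof}

By (b) and (c), for each $\delta>0$ we have
\begin{equation}\label{eq:sandwich}
 I_{s-\delta}\subset D_s\subset I_{s+\delta}\quad\text{for all sufficiently negative }s.
\end{equation}

Our analytic tool is a special case of Guan's concavity theorem \cite[Proposition~4.1]{G}, in the weighted form of \cite[Theorem~1.1]{GM} and \cite[Theorem~1.3]{GY}.

\begin{theorem}\label{thm:guan}
Let $\psi<0$ and $\varphi$ be plurisubharmonic on a pseudoconvex domain $\Omega\subset\C^n$ containing $0$. Suppose that $\psi(0)=-\infty$ and that $\varphi+\psi=2(n+k)\log|z|+O(1)$ near $0$, where $k\ge0$ is an integer. Given a polynomial $P$ and $0<r\le1$, put $\Omega_r=\{\psi<\log r\}$ and
\[
 M(r)=\inf\Bigl\{\int_{\Omega_r}|u|^2e^{-\varphi}\dd V:
 u\in\cO(\Omega_r),\ u=P+O(|z|^{k+1})\Bigr\}.
\]
If $M(r)<\infty$ for some $r$, then $M$ is finite and concave on $(0,1]$.
\end{theorem}

The condition on $u$ says that the germ of $u-P$ at $0$ lies in the multiplier ideal of $\varphi+\psi$, which is how the references phrase it. Since $M\ge0$, concavity implies that $M(r)/r$ is nonincreasing.

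We say that $\varphi$ has the \emph{tangent} $\varphi_0$ of \emph{degree} $a\ge0$ if $\varphi_0$ is a continuous real function on $\C^n\setminus\{0\}$ such that
\[
 \varphi_0(tz)=\varphi_0(z)+a\log t\quad(t>0),\qquad
 \lim_{z\to0}\bigl(\varphi(z)-\varphi_0(z)\bigr)=0.
\]
For instance, $G$ has the tangent $\log\mu$ of degree $1$. The next statement is a weighted variant of the higher-order Suita inequality of B\l ocki and Zwonek \cite{BZ20}; see also \cite{H,XZ}.

\begin{proposition}\label{prop:ext}
Let $b\le0$, let $P$ be a homogeneous polynomial of degree $k$, and let $\varphi$ be plurisubharmonic on $D_b$ with a tangent $\varphi_0$ of degree $a<2(n+k)$. Then some $u\in\cO(D_b)$ satisfies $u=P+O(|z|^{k+1})$ and
\[
 \int_{D_b}|u|^2e^{-\varphi}\dd V\le\int_{I_b}|P|^2e^{-\varphi_0}\dd V.
\]
\end{proposition}

\begin{proof}
Put $c=2(n+k)-a>0$. The right side, which we call $A$, is finite by homogeneity. Apply Theorem~\ref{thm:guan} on $D_b$ with $\psi=c(G-b)$, so that $\Omega_r=D_s$ for $r=e^{c(s-b)}$. Fix $\delta>0$. For sufficiently negative $s$, \eqref{eq:sandwich} and homogeneity give
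\[
 M(r)\le\int_{D_s}|P|^2e^{-\varphi}\dd V
 \le e^\delta\int_{I_{s+\delta}}|P|^2e^{-\varphi_0}\dd V=e^{(1+c)\delta}rA.
\]
Since $M(1)\le M(r)/r$ and $\delta$ is arbitrary, $M(1)\le A$. The infimum $M(1)$ is attained, by Montel's theorem and Fatou's lemma.
\end{proof}

Put $m(s)=1/K_{D_s}(0,0)$. This is the least value of $\int_{D_s}|f|^2\dd V$ over $f\in\cO(D_s)$ with $f(0)=1$. It is attained only by $f=m(s)K_{D_s}(\cdot,0)$, which we call the \emph{extremal} of $D_s$. On the balanced domain $I_s$, the mean value property gives $K_{I_s}(0,0)=1/\Vol(I_s)$.

\begin{lemma}\label{lem:levels}
The function $F_p$ is nondecreasing. If \textup{(i)} or \textup{(ii)} holds, there is $b\le0$ such that
\begin{equation}\label{eq:equal}
 m(s)=\Vol(I_s)\quad\text{for all }s\le b.
\end{equation}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:guan}, with $\Omega=D$, $\psi=2nG$, $\varphi=0$, $k=0$ and $P=1$, gives $m(s)=M(e^{2ns})$ with $M$ concave. So $m(s)/\Vol(I_s)$ is nonincreasing, which means that $F_p$ is nondecreasing. By \eqref{eq:sandwich} and the monotonicity of the kernel under inclusion, this quotient tends to $1$ as $s\to-\infty$. In particular, $M$ extends continuously by $M(0)=0$.

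Under (i) the quotient is $1$ at $s=0$, and we take $b=0$. Under (ii) the points of the graph of $M$ over $0$, $e^{2ns_1}$ and $e^{2ns_2}$ are collinear. Then $M$ is linear on $[0,e^{2ns_2}]$, and we take $b=s_2$.
\end{proof}

\section{First variation of the weight}\label{sec3}

We now differentiate Proposition~\ref{prop:ext} at the weight $0$, where it is assumed to be an equality. Differentiating a Bergman kernel in its weight is a familiar device \cite{Be}, and Guan and Mi \cite[Corollary~1.5]{GM} perturbed the weight to find obstructions to linearity of $M$.

\begin{lemma}\label{lem:jensen}
Suppose that $m(s)=\Vol(I_s)$ for some $s\le0$, and let $f$ be the extremal of $D_s$. If $\varphi$ is plurisubharmonic and bounded above on $D_s$ and has a tangent $\varphi_0$, then
\begin{equation}\label{eq:jensen}
 \int_{D_s}\varphi\,|f|^2\dd V\ge\int_{I_s}\varphi_0\dd V.
\end{equation}
\end{lemma}

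\begin{proof}
For small $\varepsilon>0$, let $u$ be given by Proposition~\ref{prop:ext} on $D_s$, with $P=1$ and the weight $\varepsilon\varphi$. Then $u(0)=1$, and $u\in L^2(D_s)$ because $\varphi$ is bounded above. The reproducing property and the Cauchy--Schwarz inequality give
\[
 m(s)^2=\Bigl|\int_{D_s}u\bar f\dd V\Bigr|^2
 \le\int_{I_s}e^{-\varepsilon\varphi_0}\dd V\cdot\int_{D_s}e^{\varepsilon\varphi}|f|^2\dd V.
\]
At $\varepsilon=0$ both factors on the right equal $m(s)$. Since $(e^{\varepsilon x}-1)/\varepsilon$ decreases to $x$ as $\varepsilon\downarrow0$, monotone convergence shows that their right derivatives at $0$ are
\[
 -\int_{I_s}\varphi_0\dd V\in\mathbb R
 \qquad\text{and}\qquad
 \int_{D_s}\varphi\,|f|^2\dd V\in[-\infty,\infty).
\]
The right derivative of the product is nonnegative, and this is \eqref{eq:jensen}.
\end{proof}

The existence of a common extremal is known \cite[Theorem~1.3]{GM}, \cite[Remark~5.3]{XZ}. In our setting it follows at once from Lemma~\ref{lem:jensen}.

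\begin{lemma}\label{lem:common}
Assume \eqref{eq:equal}, and let $f$ be the extremal of $D_b$. Then for every $s\le b$ the restriction of $f$ is the extremal of $D_s$, and
\begin{equation}\label{eq:meanG}
 \int_{D_s}G\,|f|^2\dd V=\int_{I_s}\log\mu\dd V.
\end{equation}
\end{lemma}

\begin{proof}
Put $N(s)=\int_{D_s}|f|^2\dd V$, so that $N(s)\ge m(s)=\Vol(I_s)$. Fubini's theorem and Lemma~\ref{lem:jensen} with $\varphi=G-b$ give
\[
 \int_{-\infty}^bN(s)\dd s=\int_{D_b}(b-G)|f|^2\dd V
 \le\int_{I_b}(b-\log\mu)\dd V=\int_{-\infty}^b\Vol(I_s)\dd s.
\]
The last integral is finite. Hence $N(s)=\Vol(I_s)=m(s)$ for almost every $s\le b$, and for every $s\le b$ by left continuity. This proves the first assertion. It also says that $G$ has the same distribution under $|f|^2dV$ on $D_b$ as $\log\mu$ has under $dV$ on $I_b$, which gives \eqref{eq:meanG}.
\end{proof}

\section{Local coordinates and global continuation}\label{sec4}

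The link between the conditions of Theorem~\ref{thm1} is a holomorphic map $H$, from a neighborhood of $0$ to $\C^n$, such that
\begin{equation}\label{eq:H}
 H(0)=0,\qquad dH_0=\id,\qquad \mu\circ H\le q.
\end{equation}
By the Hahn--Banach theorem, the last condition means that $|\ell\circ H|\le q$ for every complex linear form $\ell$ with $|\ell|\le\mu$.

\begin{proposition}\label{prop:local}
If \eqref{eq:equal} holds, then there is a map $H$ satisfying \eqref{eq:H}.
\end{proposition}

\begin{proof}
Let $f$ be the common extremal of Lemma~\ref{lem:common}. Since $f(0)=1$, we may decrease $b$ so that $f$ has no zeros in $D_b$. Consider the Hilbert space of all $h\in\cO(D_b)$ with $h(0)=0$ and
\[
 \|h\|^2=\int_{D_b}\frac{|h|^2}{q^2}\,|f|^2\dd V<\infty.
\]
Given a linear form $\ell$, let $u$ be provided by Proposition~\ref{prop:ext} with $P=\ell$ and $\varphi=2G$. Then $u/f$ lies in this space and has differential $\ell$ at $0$. So the element $h_\ell$ of least norm with differential $\ell$ at $0$ satisfies
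\begin{equation}\label{eq:upper}
 \|h_\ell\|^2\le\int_{I_b}\frac{|\ell|^2}{\mu^2}\dd V.
\end{equation}
Among the elements with this differential, $h_\ell$ is the only one orthogonal to the closed subspace $\{h:dh_0=0\}$. It therefore depends linearly on $\ell$. Thus $h_\ell=\ell\circ H$, where $H=(h_{z_1},\dots,h_{z_n})$ satisfies $H(0)=0$ and $dH_0=\id$.

Fix $\ell$ with $|\ell|\le\mu$. Away from the origin, put
\[
 X=|h_\ell|^2/q^2,\qquad X_0=|\ell|^2/\mu^2\le1.
\]
We must show that $X\le1$. Our test function is
\[
 \varphi=2G+\theta(X),\qquad\text{where}\quad
 \theta(t)=\begin{cases}t,&0\le t\le1,\\ 1+\log t,&t\ge1.\end{cases}
\]
For $t>0$ we have $\theta(t)=\max_{0<c\le1}c\,(1+\log(t/c))$, with the maximum at $c=\min(t,1)$. So on $D_b\setminus\{0\}$ the continuous function $\varphi$ is the supremum of the plurisubharmonic functions $2G$ and
\[
 2c\log|h_\ell|+2(1-c)G+c-c\log c\qquad(0<c\le1).
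\]
By Lemma~\ref{lem:convex}(c), $X-X_0\to0$ at the origin. Since $\theta$ is Lipschitz and $\theta(X_0)=X_0$, the function $\varphi$ has the tangent $2\log\mu+X_0$. With $\varphi(0)=-\infty$, it is plurisubharmonic on $D_b$.

For $s<b$ we have $D_s\Subset D_b$, so $\varphi$ is bounded above on $D_s$ and Lemma~\ref{lem:jensen} applies. Subtracting twice \eqref{eq:meanG} from \eqref{eq:jensen} leaves
\[
 \int_{D_s}\theta(X)\,|f|^2\dd V\ge\int_{I_s}X_0\dd V.
\]
Letting $s\uparrow b$ and using \eqref{eq:upper}, we obtain
\[
 \int_{D_b}\theta(X)\,|f|^2\dd V\ge\int_{I_b}X_0\dd V\ge\int_{D_b}X\,|f|^2\dd V.
\]
The last integral is finite, and $\theta(t)\le t$ with strict inequality for $t>1$. Hence $X\le1$ almost everywhere, and by continuity $|h_\ell|\le q$ on $D_b$.
\end{proof}

The next proof follows the plan of \cite[Proposition~4.2]{W}. The comparison with disks, the choice of a maximum point of greatest length, and the use of separation and degree all come from there. We need only the inequality in \eqref{eq:H}, and we avoid complex extreme points and left inverses of geodesics.

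\begin{proposition}\label{prop:global}
If a map $H$ satisfies \eqref{eq:H}, then \textup{(iii)} holds.
\end{proposition}

\begin{proof}
Let $\Psi=\sum_{k\ge1}P_k$ be the local inverse of $H$, expanded in $\C^n$-valued homogeneous polynomials. We claim that for every continuous plurisubharmonic function $\rho$ near $\overline I$ there are $v\in\overline I$ and $\sigma\in\cE$ with
\begin{equation}\label{eq:claim}
 \rho(v)=\max_{\overline I}\rho,\qquad
 \Psi(\zeta v)=\sigma(\zeta)\quad\text{for small }\zeta.
\end{equation}
Among the maximum points of $\rho$ on $\overline I$, choose $v$ of greatest Euclidean length. By Lemma~\ref{lem:convex}(d), $v=\sigma'(0)$ for some $\sigma\in\cE$. On a small disk about $0$, the holomorphic map $\eta(\zeta)=H(\sigma(\zeta))/\zeta$ satisfies $\eta(0)=v$ and $\mu(\eta(\zeta))\le q(\sigma(\zeta))/|\zeta|\le1$. By the maximum principle, $\rho\circ\eta$ is constant. The choice of $v$ then gives $|\eta|\le|\eta(0)|$, so $\eta$ is constant by Parseval's identity. Thus $H(\sigma(\zeta))=\zeta v$, which proves the claim.

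Take first $\rho=|P_k|$. By \eqref{eq:claim}, $P_k(v)$ is the $k$th Taylor coefficient of $\sigma$. Lemma~\ref{lem:convex}(a),(b) gives $|\sigma(\zeta)|\le C/(1-|\zeta|)$, so
\[
 \max_{\overline I}|P_k|\le\frac{C}{(1-r)r^k}\qquad(0<r<1).
\]
Hence the series converges locally uniformly on $I$. This extends $\Psi$ to $I$, and the identity in \eqref{eq:claim} then holds for all $\zeta\in\D$. Take next $\rho(w)=\re\lambda(\Psi(rw))$, with $\lambda\in\Lambda$ and $0<r<1$. Then $\max_{\overline I}\rho=\re\lambda(\sigma(r))<1$, so $\Psi(I)\subset D$ by \eqref{eq:sep}.

If $\mu(w)=1$, the disk $\zeta\mapsto\Psi(\zeta w)$ now belongs to $\cE$. So the subharmonic function $G(\Psi(\zeta w))-\log|\zeta|$ is nonpositive on $\D\setminus\{0\}$. It tends to $0$ at the origin by Lemma~\ref{lem:convex}(c), and hence vanishes identically by the maximum principle. Thus $G\circ\Psi=\log\mu$.

It follows that $\Psi:I\to D$ is proper and that $\Psi^{-1}(0)=\{0\}$. Under a proper holomorphic map between domains in $\C^n$, all points of the target have the same number of preimages, counted with multiplicity (see \cite[Section~15.1]{R}). Since $d\Psi_0=\id$, this number is $1$, and $\Psi$ is biholomorphic.
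\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Each of (i) and (ii) implies (iii), by Lemma~\ref{lem:levels} and Propositions~\ref{prop:local} and~\ref{prop:global}.

Assume (iii). Then (iv) is clear. Moreover, $\Psi$ maps $I_s$ onto $D_s$ with Jacobian $1$ at the origin, so $K_{D_s}(0,0)=1/\Vol(I_s)$ for all $s\le0$. This gives (i) and (ii).

Assume (iv), and let $H:D\to E$ be a biholomorphism onto a balanced domain with $H(0)=0$. Composing with a linear map, we may suppose that $dH_0=\id$. For $w\in E$, the disk $\zeta\mapsto H^{-1}(\zeta w)$ belongs to $\cE$ and has derivative $w$ at $0$. By Lemma~\ref{lem:convex}(d), the open set $E$ lies in $\overline I$, hence in $I$. If $|\ell|\le\mu$, it follows that $\ell\circ H\in\cB$, so $|\ell\circ H|\le q$. Thus $H$ satisfies \eqref{eq:H}, and Proposition~\ref{prop:global} gives (iii).

Finally, $F_p$ is nondecreasing by Lemma~\ref{lem:levels}, so it is strictly increasing whenever (ii) fails.
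\end{proof}

\section*{Final remarks}

Section~\ref{sec3} and Proposition~\ref{prop:local} depend on convexity only through the continuity of $q$, the properties of the sets $D_s$ in Lemma~\ref{lem:convex}, and the fact that $q$ is asymptotic to a norm at the pole. Holomorphic disks and separating hyperplanes reappear only when the chart is continued. Wang also proves, for smooth strongly convex domains, that the vanishing of $F_p''$ at a single level forces equality \cite[Theorem~1.2]{W}. That is a separate result, which we have not treated here.

\end{document}
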